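\documentclass{amsart}
\usepackage{amssymb,enumerate,mathrsfs}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
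\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Punctured abelian varieties over cyclic extensions]{Integral points on punctured abelian varieties over cyclic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field $K$, let $n\ge 2$, and let $S$ be a finite set of primes. We prove that $(A-0)(\OO_{L,S})=\emptyset$ for 100\% of cyclic degree $n$ extensions $L/K$, under a condition that holds whenever no abelian variety isogenous to $A$ has a non-zero rational point. This extends a theorem of Siksek and improves its error term. We also show that $A(K)=0$ alone is not enough: there are $A/\Q$ and $S$ such that $A(\Q)=0$, and yet $A-0$ has $S$-integral points over a positive proportion of quadratic fields.
\end{abstract}

\keywords{Abelian varieties, cyclic fields, integral points}
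\subjclass[2020]{Primary 11G10, Secondary 11G05, 11R45}

\maketitle

\section{Introduction}

Let $A$ be a non-zero abelian variety over a number field $K$, and let $S$ be a set of primes of $K$. For a finite extension $L/K$, we denote by $(A-0)(\OO_{L,S})$ the set of $P\in A(L)$ whose reduction is non-zero at every prime of $L$ not above $S$. If $S$ is finite and $\dim A=1$, this set is finite by Siegel's theorem. In higher dimension, Hassett and Tschinkel \cite{HT} asked whether it is Zariski dense for suitable $L$ and finite $S$. We study how often it is empty as $L$ varies.

Let $\cF_n(X)$ be the set of cyclic degree $n$ extensions $L/K$ whose conductor has norm at most $X$. For a prime $\ell$, put $H_\ell=\Gal(K(A[\ell])/K(\zeta_\ell))$, let $\cC_\ell$ be the set of elements of $H_\ell$ that fix no non-zero point of $A[\ell]$, and let $\gamma_\ell=\#\cC_\ell/\#H_\ell$. Siksek \cite[Theorem 7]{Siksek} considered the case where $K=\Q$, $n=\ell$ is prime and $S$ is finite. Assuming that $A(\Q)=0$ and $\cC_\ell\ne\emptyset$, he proved that
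\begin{equation}\label{eqn:main}
\frac{\#\{L\in\cF_n(X) \; :\; (A-0)(\OO_{L,S})\ne\emptyset\}}{\#\cF_n(X)}
\;=\;O\left(\frac{1}{(\log X)^{\delta}}\right)
\end{equation}
with $\delta=\gamma_\ell$. The first assumption is necessary, since a non-zero rational point is $S$-integral for some finite $S$. It is natural to ask if the second can be dropped. We show that it can be much weakened, for all $K$ and $n$, but that it cannot be dropped.

Write $G_K=\Gal(\overline K/K)$ and $H=\Gal(\overline K/K(\zeta_n))$. By a \textbf{pseudo-point of level $n$} on $A$ we mean a coset $\Omega\subset A(\overline K)$ of a subgroup of $A[n]$ such that $\Omega$ is stable under $G_K$, and every element of $H$ fixes some point of $\Omega$. The pseudo-points with one element are the points of $A(K)$.

\begin{thm}\label{thm:main}
Let $n\ge 2$, and suppose that every pseudo-point of level $n$ on $A$ contains $0$. Then there is some $\delta>0$ such that \eqref{eqn:main} holds for every set $S$ of primes of natural density zero.
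\end{thm}

The next lemma gives three ways of checking the hypothesis. For $n=\ell$, the first is Siksek's condition.

\begin{lem}\label{lem:check}
Suppose $A(K)=0$. Every pseudo-point of level $n$ contains $0$ in each of the following cases:
\begin{enumerate}[(a)]
\item some element of $H$ fixes no non-zero point of $A[n]$;
\item no abelian variety $K$-isogenous to $A$ has a non-zero $K$-point killed by $n$;
\item $\dim A=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Omega=x+T$ be a pseudo-point. Then $nx\in A(K)=0$, so $\Omega\subseteq A[n]$. This settles (a), and also (b), as $\Omega$ is a $K$-point of $A/T$.

For (c), we treat each primary component separately and so suppose $\Omega\subseteq A[\ell^\infty]$. Let $j$ be maximal with $A[\ell^j]\subseteq T$. As $0\in\Omega$ if and only if $0\in\ell^j\Omega$, we may multiply by $\ell^j$ and suppose that $T$ is cyclic. A commutator in $G_K$ then acts on $\Omega$ by a translation. It lies in $H$, so it has a fixed point and acts trivially. Thus $G_K$ acts on $\Omega$ through an abelian group. Since $A(K)=0$, there is some $g\in G_K$ with $g-1$ invertible on $T$. Its unique fixed point in $\Omega$ is $K$-rational, and so is $0$.
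\end{proof}

For an isogeny class, and for a single elliptic curve, the necessary condition is therefore sufficient.

\begin{cor}\label{cor:isogeny}
Let $n\ge 2$. The following are equivalent.
\begin{enumerate}[(a)]
\item $A'(K)=0$ for every $A'$ that is $K$-isogenous to $A$.
\item For every such $A'$ and every finite $S$, we have $(A'-0)(\OO_{L,S})=\emptyset$ for 100\% of cyclic degree $n$ extensions $L/K$.
\end{enumerate}
If $\dim A=1$, the same equivalence holds with $A'$ restricted to $A$ itself.
\end{cor}

\begin{example}
The elliptic curve with Cremona label \texttt{11a2} has trivial Mordell--Weil group, and is isogenous to a curve with a rational point of order $5$. So $\cC_5=\emptyset$, but Theorem~\ref{thm:main} applies. For an example with $\ell=2$, choose elliptic curves $E_1,\dots,E_4$ over $\Q$ whose $2$-division fields are the four cubic subfields of $\Q(\zeta_{63})$. After twisting we may suppose $E_i(\Q)=0$ \cite[Corollary 1.10]{MR}. Every Galois element acts trivially on some $E_i[2]$, so $\cC_2=\emptyset$ for $A=\prod E_i$. But $A[2]$ has no trivial composition factor, so Lemma~\ref{lem:check}(b) holds for $n=2$.
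\end{example}

When Siksek's theorem applies, we always obtain a larger exponent. Put
\[
\nu=\varphi(n)/[K(\zeta_n):K],
\]
so that $\nu=1$ for $K=\Q$.

\begin{thm}\label{thm:exponent}
Let $n=\ell$ be prime, let $S$ have density zero, and suppose $A(K)=0$.
\begin{enumerate}[(i)]
\item If $\cC_\ell\ne\emptyset$, then \eqref{eqn:main} holds for some $\delta>\nu\gamma_\ell$.
\item If $A[\ell]$ is a simple $G_K$-module, then \eqref{eqn:main} holds for every
\[
\delta\;<\;\frac{\nu}{\#H_\ell}\sum_{\sigma\in H_\ell}\frac{1}{\#A[\ell]^\sigma}.
\]
\end{enumerate}
\end{thm}

\begin{example}
Let $A/\Q$ be the curve \texttt{67a1} studied in \cite{Siksek}. Then $H_\ell=\SL_2(\F_\ell)$ and $\gamma_\ell=1-\ell/(\ell^2-1)$, whereas we may take any $\delta<1-\ell^{-1}+\ell^{-2}-\ell^{-3}$. For quadratic fields the exponent rises from $1/3$ to $5/8-\epsilon$.
\end{example}

Our next theorem shows that the hypothesis of Theorem~\ref{thm:main} cannot be replaced by $A(K)=0$. It is unconditional.

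\begin{thm}\label{thm:counter}
There are an abelian variety $A/\Q$ of dimension $88$ with $A(\Q)=0$, and a finite set of primes $S$, such that the quadratic fields $L$ for which $(A-0)(\OO_{L,S})$ is infinite have positive lower density, when ordered by conductor.
\end{thm}

Theorem~\ref{thm:main} follows from a statement that is valid for every abelian variety. Let $\Sigma$ consist of the archimedean places, the primes dividing $n$, and the primes of bad reduction for $A$. Let $L/K$ be cyclic of degree $n$ and $P\in A(L)$. Let $\fP$ be a prime of $\overline K$ above a prime $\fp\notin\Sigma$ that is totally ramified in $L$. As observed in \cite{Siksek}, the conjugates of $P$ are congruent modulo $\fP$, so $nP\equiv\Trace_{L/K}P$. Hence there is a unique $x_\fP\in A(\overline K)$ with
\[
n x_\fP=\Trace_{L/K}P,\qquad x_\fP\equiv P \pmod{\fP}.
\]
Let $\Omega_S(P)$ be the set of all these $x_\fP$ with $\fp\notin S\cup\Sigma$.

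\begin{thm}\label{thm:reduction}
Let $n\ge 2$. There is some $\delta>0$ with the following property. If $S$ has density zero, then for all but a proportion $O((\log X)^{-\delta})$ of $L\in\cF_n(X)$, the set $\Omega_S(P)$ is a pseudo-point of level $n$ for every $P\in A(L)$.
\end{thm}

If $P$ is $S$-integral then $0\notin\Omega_S(P)$, so Theorem~\ref{thm:reduction} implies Theorem~\ref{thm:main}. In the same way, $0$ may be replaced by any closed subvariety of $A$ that meets every pseudo-point.

\medskip
\noindent\textbf{Remark.}
For prime $n$, ordering by conductor is the same as ordering by discriminant. We do not decide whether $A(K)=0$ suffices when $n>2$. Nor do we prove that our exponents are optimal, or that the hypothesis of Theorem~\ref{thm:main} is necessary for each individual $A$.

\medskip

Siksek's proof uses one ramified prime at a time. Ours uses the relations between different ramified primes, by the method of linked variables of Heath-Brown \cite{HB} and Fouvry and Kl\"uners \cite{FK}, extended to general Galois modules by Smith \cite{Smith1,Smith2}. The closest earlier application is due to Barcau and Turcas \cite{BT}. They show that a curve of genus at least $2$ gains no points over 100\% of quadratic extensions, proving a case of a conjecture of Khawaja and Siksek \cite{KS}. They also label the ramified primes and study the span of the labels of the large ones; their argument then relies on the geometry of the curve and on theorems of Faltings. Here we attach to each point a lattice which its ramified primes span by construction. The mechanism behind Theorem~\ref{thm:counter} is a cohomology class lying in the Selmer group of many twists at once. For such classes see \cite{PR}, \cite{Smith2} and \cite{BM}.

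\medskip

In Section~\ref{sec:lattice} we construct the lattice. Sections~\ref{sec:bilinear} and~\ref{sec:counting} bound the number of Galois extensions with conditions on Frobenius at the ramified primes. Theorems~\ref{thm:reduction} and~\ref{thm:exponent} are deduced in Section~\ref{sec:proof}. Section~\ref{sec:twists} studies the quadratic twists of a factor of $J_0(109)$, and Section~\ref{sec:counter} completes the proof of Theorem~\ref{thm:counter}.

\section{The lattice attached to a point}\label{sec:lattice}

Let $L$ be cut out by a surjection $\chi:G_K\to\Z/n\Z$, and let $P\in A(L)$. In this section $\fP$ denotes a prime of $\overline K$ not above $\Sigma$. We call $\fP$ totally ramified if the prime of $K$ below it is totally ramified in $L$. We suppose there is such a prime $\fP_0$, and put $x_0=x_{\fP_0}$.

Let $\cB$ be the group of tuples $(Q_i)_{i\in\Z/n\Z}$ in $A(\overline K)$ with sum $0$. It carries the coordinatewise action of $G_K$ and the shift $(\vartheta Q)_i=Q_{i-1}$. Put
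\[
\pi=\vartheta-1,\qquad u_g=\vartheta^{\chi(g)}g \quad (g\in G_K).
\]
The kernel of $\pi$ on $\cB$ is $A[n]$, embedded diagonally. Let $\widetilde\cB$ and $V$ be the inverse limits of $\cB$ and $\cB[n^\infty]$ under multiplication by $n$. Let $\pr:\widetilde\cB\to\cB$ be the projection and $T$ its kernel. Then $T$ and $V=T[1/n]$ are modules over
\[
R=\Z_n[\vartheta]/(1+\vartheta+\dots+\vartheta^{n-1}),\qquad \Z_n=\prod_{\ell\mid n}\Z_\ell.
\]
As $R/\pi R=\Z/n\Z$, the element $\pi$ divides $n$ and is bijective on $V$.

Reduce modulo $\fP$, project onto the $n$-primary torsion, and lift this back to characteristic $0$. We obtain retractions $r_\fP:\cB\to\cB[n^\infty]$ and $r_\fP:\widetilde\cB\to V$, which satisfy $r_{g\fP}\,u_g=u_g\,r_\fP$.

Let $P_i$ be the image of $P$ under an element $g$ with $\chi(g)=i$, and let $Q=(P_i-x_0)_i\in\cB$. Then $Q-u_gQ=gx_0-x_0\in A[n]$, and $r_\fP(Q)=x_\fP-x_0$ for totally ramified $\fP$. In particular $r_{\fP_0}(Q)=0$, so $Q$ has a lift $\widetilde Q\in\widetilde\cB$ with $r_{\fP_0}(\widetilde Q)=0$. Define
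\[
c(g)=\widetilde Q-u_g\widetilde Q\in V,\qquad y_\fP=r_\fP(\widetilde Q)\in V.
\]
Then $c(gh)=c(g)+u_gc(h)$. Applying $r_{g\fP}$ to the definition of $c(g)$ gives
\begin{equation}\label{eqn:move}
y_{g\fP}=u_gy_\fP+c(g).
\end{equation}
Thus, for $\phi$ in the decomposition group and $\tau$ in the inertia group at $\fP$,
\begin{equation}\label{eqn:local}
c(\phi)=(1-u_\phi)y_\fP,\qquad c(\tau)=(1-\vartheta^{\chi(\tau)})y_\fP.
\end{equation}
Let $\Lambda\subset V$ be the $R$-module generated by the $\pi^{-1}c(\tau)$, as $\tau$ runs through the inertia groups at all $\fP$. Put $M=\Lambda/\pi\Lambda$.

\begin{lem}\label{lem:lattice}
\begin{enumerate}[(a)]
\item $\Lambda$ is a $G_K$-stable submodule of $\pi^{-1}T$. It contains every $c(g)$, and contains $y_\fP$ for every totally ramified $\fP$.
\item The rule $g\cdot v=gv+c(g)$ defines an affine action of $G_K$ on $M$, unramified outside $\Sigma$.
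\item The affine map $\psi:M\to x_0+A[n]$ given by $\psi(v)=x_0+\pr(v)$ satisfies $\psi(g\cdot v)=g\psi(v)$, and $\psi(y_\fP)=x_\fP$ for totally ramified $\fP$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\pr c(g)=gx_0-x_0$. This vanishes on the inertia groups outside $\Sigma$, because $nx_0\in A(K)$. So $\pi\Lambda\subseteq T$. For totally ramified $\fP$, taking $\chi(\tau)=1$ in \eqref{eqn:local} gives $y_\fP\in\Lambda$. In particular $c(g)=y_{g\fP_0}\in\Lambda$. For an inertia element $\tau$, equations \eqref{eqn:move} and \eqref{eqn:local} give
\[
u_gc(\tau)=c(g\tau g^{-1})-(1-\vartheta^{\chi(\tau)})c(g)\in\pi\Lambda.
\]
This proves (a). Part (b) holds as $\vartheta$ acts trivially on $M$ and $c(\tau)\in\pi\Lambda$. Part (c) follows from $\pr(\pi^{-1}T)=A[n]$ and the formulae for $\pr c(g)$ and $r_\fP(Q)$.
\end{proof}

Let $\cY\subseteq M$ be the set of classes of the $y_\fP$, for totally ramified $\fP$ not above $S$. Thus $\Omega_S(P)=\psi(\cY)$. We call the isomorphism class of $(M,\cY)$, together with the affine action, the \textbf{shape} of $P$. (We fix one choice of $\chi$ and $\fP_0$ for each $L$.) The order of $M$ is bounded in terms of $n$ and $\dim A$. So, by the Hermite--Minkowski theorem, all shapes lie in a finite set that is independent of $L$, $P$ and $S$. Define
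\begin{equation}\label{eqn:mu}
\mu(M,\cY)=\int_H\frac{\#\{y\in\cY\;:\;g\cdot y=y\}}{\#M^g}\,dg,
\end{equation}
where $M^g=\ker(g-1)$ refers to the linear action and $H$ has measure $1$. The affine fixed points of $g$ form a coset of $M^g$, if there are any. Hence $\mu\le1$, with equality only if $\cY=M$ and every $g\in H$ has an affine fixed point. In that case $\psi(\cY)$ is a pseudo-point.

\section{A bilinear estimate}\label{sec:bilinear}

In this section and the next, $\Sigma$ is any finite set of places containing the archimedean ones and those dividing $n$. Let $F/K$ be a finite Galois extension, unramified outside $\Sigma$, with $\zeta_n\in F$ and with group $G$. We view $\mu_n$ as a subgroup of $\C^\times$. For each $\fp\notin\Sigma$ fix a prime of $\overline K$ above it. At that prime fix a Frobenius element $\phi_\fp\in G_K$, and an inertia element $\tau_\fp$ which multiplies the $n$-th roots of a uniformizer by $\zeta_n$.

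Let $W$ be a finite $G$-module killed by $n$, and $W^*=\Hom(W,\mu_n)$. We say that an element $m$ of $W$ or $W^*$ is \textbf{allowed} at $\fp$ if $\phi_\fp m=\N\fp\cdot m$. For $\lambda\in W^*$ this means that $\lambda\circ\phi_\fp=\lambda$. Evaluation at $\tau_\fp$ identifies $H^1(K_\fp,W)/H^1_{\mathrm{ur}}(K_\fp,W)$ with the group of allowed elements.

\begin{lem}\label{lem:cocycle}
After enlarging $\Sigma$, the following holds. For each $\fp\notin\Sigma$ and each $m\in W$ allowed at $\fp$, there is a cocycle $\xi_{\fp,m}:G_K\to W$, unramified outside $\Sigma\cup\{\fp\}$, with $\xi_{\fp,m}(\tau_\fp)=m$.
\end{lem}
\begin{proof}
The classes in $H^1(K,W^*)$ unramified outside $\Sigma$ form a finite group. So we can enlarge $\Sigma$ until those that are trivial at all places of $\Sigma$ are trivial at every place. By Poitou--Tate duality \cite[Theorem 1.7.3]{Rubin}, the values at $\tau_\fp$ that occur form the annihilator of these classes at $\fp$. Hence all allowed values occur.
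\end{proof}

Fix such cocycles $\xi_{\fp,m}$ for $W$, and likewise $\eta_{\fp,\lambda}$ for $W^*$. We call two elements $(m,\lambda)$ and $(m',\lambda')$ of $W\times W^*$ \textbf{linked} if
\[
\lambda(gm')\cdot(g\lambda')(m)\ne1\qquad\text{for some $g\in G$}.
\]
Applying $g^{-1}$ shows that this relation is symmetric.

\begin{lem}\label{lem:bilinear}
There is some $c>0$ with the following property. Let $(m,\lambda)$ and $(m',\lambda')$ be linked. Let $\alpha_\fp$ and $\beta_\fq$ be complex numbers of modulus at most $1$, supported on primes of norm greater than $z\ge2$ at which $(m,\lambda)$ and $(m',\lambda')$ respectively are allowed. Then, for $Y\ge2$,
\[
\sum_{\substack{\fp\ne\fq\\ \N(\fp\fq)\le Y}}\alpha_\fp\beta_\fq\,
\lambda\bigl(\xi_{\fq,m'}(\phi_\fp)\bigr)\,\lambda'\bigl(\xi_{\fp,m}(\phi_\fq)\bigr)
\;\ll\; Yz^{-c}(\log Y)^2 .
\]
\end{lem}
\begin{proof}
We first estimate the sum $\mathcal{S}$ over a box $\N\fp\le U$, $\N\fq\le U'$. By symmetry suppose $U'\le U$. Splitting into $O(1)$ sums, we may suppose that $\phi_\fp$ has a fixed image $\sigma\in G$, and that the local classes of $\xi_{\fp,m}$ and $\eta_{\fq,\lambda'}$ at the places in $\Sigma$ are fixed.

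Let $\xi$ and $\eta$ be local cocycles at $\fp$ with values in $W$ and $W^*$, one of them unramified. Their Tate pairing, suitably normalized, is
\[
\eta(\tau_\fp)\bigl(\xi(\phi_\fp)\bigr)\cdot\eta(\phi_\fp)\bigl(\xi(\tau_\fp)\bigr)^{-1}.
\]
Indeed, functoriality reduces this to the pairing of an unramified character with a uniformizer, and the inverse comes from anticommutativity of the cup product. The reciprocity law for $\xi_{\fp,m}\cup\eta_{\fq,\lambda'}$ now shows that $\lambda'(\xi_{\fp,m}(\phi_\fq))$ is a constant multiple of $\eta_{\fq,\lambda'}(\phi_\fp)(m)$.

Let $E$ be the subfield of $F$ fixed by $\sigma$. For $h\in G_E$ put
\[
\theta_\fq(h)=\lambda\bigl(\xi_{\fq,m'}(h)\bigr)\cdot\eta_{\fq,\lambda'}(h)(m).
\]
As $m$ and $\lambda$ are allowed at $\fp$, this is a character of $G_E$. We view it as a ray class character of $E$ whose modulus is $\fq\OO_E$ times a fixed modulus supported above $\Sigma$. Since $\theta_\fq(g\tau_\fq g^{-1})=\lambda(gm')\cdot(g\lambda')(m)$, it is ramified at some prime above $\fq$. Thus $\theta_\fq\overline{\theta_{\fq'}}$ is non-principal for $\fq\ne\fq'$. Moreover, $\phi_\fp$ is a Frobenius element at a prime $\fp_E$ of $E$ with norm $\N\fp$. Hence
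\[
|\mathcal{S}|\le\sum_\fq\Bigl|\sum_\fp\alpha_\fp\theta_\fq(\fp_E)\Bigr|.
\]

We finish with a standard amplification, as in \cite{FIMR}. By Landau's theorem \cite{Landau}, there is $c_1>0$ such that $\sum_{\N\fa\le x}\theta(\fa)\ll\N\mathfrak{f}\cdot x^{1-c_1}$ for every non-principal character $\theta$ of $E$ modulo $\mathfrak f$. Fix an integer $k\ge(2[F:K]+1)/c_1$. H\"older's inequality gives
\[
|\mathcal{S}|^k\ll U'^{\,k-1}\sum_{\N\fa\le U^k}\Bigl|\sum_\fq\epsilon_\fq\theta_\fq(\fa)\Bigr|
\]
for certain $\epsilon_\fq$ of modulus at most $1$. By the Cauchy--Schwarz inequality,
\[
|\mathcal{S}|^{2k}\ll U'^{\,2k-2}U^k\bigl(U'U^k+U'^{\,2+2[F:K]}U^{k(1-c_1)}\bigr)\ll(UU')^{2k}/U'.
\]
So $\mathcal{S}\ll UU'z^{-1/2k}$.

Finally, cut the ranges of $\N\fp$ and $\N\fq$ into intervals whose endpoints have ratio $1+\Delta$, where $\Delta=z^{-1/6k}$. The boxes contained in the region $\N(\fp\fq)\le Y$ contribute $O(\Delta^{-2}(\log Y)^2Yz^{-1/2k})$. The remaining pairs satisfy $\N(\fp\fq)>Y(1+\Delta)^{-2}$, and there are $O(\Delta Y)$ of them.
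\end{proof}

\section{Counting Galois extensions}\label{sec:counting}

We need two analytic facts. The first \cite[Chapter III.3]{Tenenbaum} is that, for a bounded non-negative function $w$ on primes,
\begin{equation}\label{eqn:mean}
\sum_{\substack{\N\fd\le Y\\ \fd\text{ squarefree}}}\prod_{\fp\mid\fd}w(\fp)\;\ll\;\frac{Y}{\log Y}\exp\Bigl(\sum_{\N\fp\le Y}\frac{w(\fp)}{\N\fp}\Bigr).
\end{equation}
The second concerns a Galois extension $F_1/K$ of bounded degree. Write $\mathcal{L}=\log(2|\mathrm{disc}\,F_1|)$. The zeta function of $F_1$ has at most one real zero $\beta$ with $0<1-\beta<c/\mathcal{L}$. Such a zero is also a zero of the zeta function of a quadratic field contained in $F_1$ \cite[Lemma 8]{Stark}. By \cite[Theorem 1.1]{TZ}, once $\log x/\mathcal{L}$ is sufficiently large, the number of primes of norm at most $x$ with Frobenius in a class $C$ is
\begin{equation}\label{eqn:cheb}
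\frac{\#C}{[F_1:K]}\,\mathrm{Li}(x)\Bigl(1+O\bigl(x^{\beta-1}+x^{-c/\mathcal{L}}+e^{-c\sqrt{\log x}}\bigr)\Bigr).
\end{equation}
The term $x^{\beta-1}$ is omitted if there is no such zero.

Let $\Gamma\to G$ be a surjection of finite groups whose kernel $W$ is abelian and killed by $n$. By a \textbf{lift} we mean a continuous homomorphism $\rho:G_K\to\Gamma$ lying over $G_K\to G$. We write $\fd(\rho)$ for the product of the primes outside $\Sigma$ at which $\rho$ ramifies.

\begin{prop}\label{prop:count}
Let $S$ have density zero, and let $D\subseteq\Gamma\times W$ be stable under simultaneous conjugation by $\Gamma$. Consider the surjective lifts $\rho$ such that $\N\fd(\rho)\le X$, and
\[
\bigl(\rho(\phi_\fp),\rho(\tau_\fp)\bigr)\in D\qquad\text{for all $\fp\mid\fd(\rho)$ with $\fp\notin S$}.
\]
For every $\epsilon>0$, their number is $O\bigl(X(\log X)^{\#D/\#\Gamma-1+\epsilon}\bigr)$.
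\end{prop}
\begin{proof}
Enlarging $\Sigma$ only increases the count. So we may suppose that Lemma~\ref{lem:cocycle} holds for every submodule of $W$ and for its dual. Put $z=\exp((\log\log X)^2)$. Call a prime large if its norm exceeds $z$, and small otherwise.

\emph{Step 1: separating the large primes.}
Let $\fp_1,\dots,\fp_r$ be the large primes dividing $\fd(\rho)$. The element $m_i=\rho(\tau_{\fp_i})\in W$ is non-zero and allowed at $\fp_i$. Let $W_1$ be the $G$-submodule generated by the $m_i$. Using the cocycles attached to $W_1$, we can write
\[
\rho=\Bigl(\sum_i\xi_{\fp_i,m_i}\Bigr)\cdot\rho_0 .
\]
Here $\rho_0$ is a lift that is unramified at all large primes and maps onto $\Gamma/W_1$. Fix $W_1$ and $\rho_0$, and put $\fd_0=\fd(\rho_0)$ and $Y=X/\N\fd_0$. Let $\mathcal{N}$ be the number of $\rho$ in the proposition that give rise to them. Trivially,
\begin{equation}\label{eqn:trivial}
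\mathcal{N}\le Y\prod_{\N\fp\le X}(1+\#W/\N\fp)\ll Y(\log X)^{\#W}.
\end{equation}

\emph{Step 2: Fourier expansion.}
For large $\fp$ and $m\in W_1$, define a function $f_{\fp,m}$ on $W_1$ as follows. It is $0$ unless $m$ is non-zero and allowed at $\fp$. For such $m$ it is identically $1$ if $\fp\in S$, and otherwise it is the indicator function of $\{v:(v\rho_0(\phi_\fp),m)\in D\}$. Write
\[
f_{\fp,m}(v)=\sum_{\lambda\in W_1^*}\hat f_{\fp,m}(\lambda)\lambda(v).
\]
As $f_{\fp,m}$ takes values in $\{0,1\}$, we have $|\hat f_{\fp,m}(\lambda)|\le\hat f_{\fp,m}(1)\le1$. As $D$ is stable under conjugation by $W_1$, the function $f_{\fp,m}$ is invariant under translation by $(1-\phi_\fp)W_1$. So only those $\lambda$ allowed at $\fp$ occur. Discarding the conditions at the small primes, we get
\[
\mathcal{N}\le\sum_{r\ge0}\frac1{r!}\sum_{(m_i,\lambda_i)}\;\sum_{(\fp_i)}\;\prod_i\hat f_{\fp_i,m_i}(\lambda_i)\prod_{i,j}\lambda_i\bigl(\xi_{\fp_j,m_j}(\phi_{\fp_i})\bigr).
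\]
Here $m_1,\dots,m_r$ generate the $G$-module $W_1$, and $\fp_1,\dots,\fp_r$ are distinct large primes with $\prod\N\fp_i\le Y$.

Suppose that $(m_i,\lambda_i)$ and $(m_j,\lambda_j)$ are linked for some $i\ne j$. Fix the other primes and apply Lemma~\ref{lem:bilinear} to $\fp_i$ and $\fp_j$. The total contribution of all such terms is
\[
\ll Yz^{-c}(\log X)^2\sum_{r\ge2}\frac{(\#W)^{2r}}{r!}\Bigl(\sum_{\N\fp\le X}\frac1{\N\fp}\Bigr)^{r-2}\ll\frac{Y}{\log X}.
\]
Now suppose that no two are linked. Given the $m_i$, choose a set $I$ of at most $\#W$ indices such that the $m_j$ with $j\in I$ generate $W_1$. For $i\notin I$, the equations $\lambda_i(gm_j)=(g\lambda_j)(m_i)^{-1}$, with $j\in I$ and $g\in G$, determine $\lambda_i$. So there are $O(1)$ possible tuples $(\lambda_i)$, uniformly in $r$. Bounding these terms by their absolute values, we obtain
\begin{equation}\label{eqn:weights}
\mathcal{N}\ll\frac{Y}{\log X}+\sum_{\N\fd\le Y}\prod_{\fp\mid\fd}w(\fp),\qquad w(\fp)=\sum_m\hat f_{\fp,m}(1),
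\end{equation}
where $\fd$ runs through squarefree products of large primes. We always have $w(\fp)\le\#W$, and for $\fp\notin S$ we have
\begin{equation}\label{eqn:class}
w(\fp)\le\#\{(\phi,m)\in D\;:\;\phi\in W_1\rho_0(\phi_\fp)\}/\#W_1.
\end{equation}
Let $F_1$ be the field cut out by $\rho_0$ modulo $W_1$, so that $\Gal(F_1/K)=\Gamma/W_1$. The right-hand side of \eqref{eqn:class} is a class function of the Frobenius of $\fp$ in this group, and its mean is $\#D/\#\Gamma$.

\emph{Step 3: summing over $\rho_0$.}
Two lifts that agree on every $\tau_\fp$ differ by a cocycle unramified outside $\Sigma$. So each $\fd_0$ arises from $O((\#W)^{\omega(\fd_0)})$ lifts $\rho_0$, where $\omega$ counts prime factors. Therefore
\begin{equation}\label{eqn:rankin}
\sum_{\rho_0}\N\fd_0^{-1+1/\log z}\ll(\log z)^{O(1)}=(\log\log X)^{O(1)}.
\end{equation}
By \eqref{eqn:trivial} and \eqref{eqn:rankin}, those $\rho_0$ with $\log\N\fd_0>(\log\log X)^4$ contribute $O(X/\log X)$. For the others, $\mathcal{L}\ll(\log\log X)^4$.

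Next consider those $\rho_0$ for which $F_1$ has a zero $\beta>1-(\log X)^{-\epsilon}$. By the Landau--Page theorem, all these zeros come from a single quadratic field. By Siegel's theorem, its discriminant $\Delta$ exceeds any fixed power of $\log X$ in absolute value, for large $X$. With finitely many fixed exceptions, each prime factor of $\Delta$ divides $\N\fd_0$. So the sum of $1/\N\fd_0$ over these $\rho_0$ is $O(|\Delta|^{-1/2}(\log z)^{O(1)})$. By \eqref{eqn:trivial}, they too contribute $O(X/\log X)$.

For the remaining $\rho_0$, the relative error in \eqref{eqn:cheb} is $o(1)$ whenever $\log x\ge(\log X)^{2\epsilon}$. Since $S$ has density zero, partial summation gives
\[
\sum_{\N\fp\le X}\frac{w(\fp)}{\N\fp}\le\Bigl(\frac{\#D}{\#\Gamma}+O(\epsilon)\Bigr)\log\log X .
\]
The proposition follows from \eqref{eqn:mean}, \eqref{eqn:weights} and \eqref{eqn:rankin}, on rescaling $\epsilon$.
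\end{proof}

\section{Proofs of Theorems~\ref{thm:reduction} and~\ref{thm:exponent}}\label{sec:proof}

We return to the notation of Section~\ref{sec:lattice}. By a theorem of Wood \cite[Theorem 3.1]{Wood},
\[
\#\cF_n(X)\asymp X(\log X)^{b-1},\qquad b=\sum_{m\mid n,\ m>1}\frac{\varphi(m)}{[K(\zeta_m):K]}.
\]
For $\fp\notin\Sigma$, the element $a=\chi(\tau_\fp)$ satisfies $(\N\fp-1)a=0$, and it is a unit precisely when $\fp$ is totally ramified. On average over $\fp$, this equation has $b$ non-zero solutions, of which $\nu$ are units. The values $\chi(\tau_\fp)$ determine $\chi$ up to $O(1)$ possibilities. So, by \eqref{eqn:mean}, the fields with no totally ramified prime outside $\Sigma$ form a proportion $O((\log X)^{-\nu})$ of $\cF_n(X)$. We discard them.

\begin{prop}\label{prop:shape}
Let $S$ have density zero and let $\epsilon>0$. The proportion of $L\in\cF_n(X)$ for which some $P\in A(L)$ has a given shape $(M,\cY)$ is
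\[
O\bigl((\log X)^{-\nu(1-\mu(M,\cY))+\epsilon}\bigr).
\]
\end{prop}
\begin{proof}
Let $k\ge1$. Call $g\in G_K$ \emph{good} if $\det(1-g^n\mid T_\ell A)$ divides $n^k$ in $\Z_\ell$ for every $\ell\mid n$. This depends only on the action of $g$ on $A[n^{k+1}]$. The determinant is an analytic function on the $\ell$-adic image of $G_K$. By the Weil bounds it is non-zero at the Frobenius elements, which are dense. So its zero set has measure $0$, and the measure of the set of $g$ that are not good tends to $0$ as $k\to\infty$. We fix a large $k$.

By the Hermite--Minkowski theorem, there are finitely many possibilities for the $R[G_K]$-module $\Lambda/n^{k+2}\Lambda$ together with the cocycle $c\bmod\pi\Lambda$ and the set $\cY$. We fix one, and count the pairs $(L,P)$ that give rise to it. Choose a finite Galois extension $F/K$, unramified outside $\Sigma$, that contains $K(\zeta_n,A[n^{k+1}])$ and whose group $G$ carries this module and cocycle. Let
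\[
\Gamma=\{(v,a,g)\in(\Lambda/\pi^2\Lambda)\rtimes(\Z/n\Z\times G)\;:\;v\equiv c(g)\bmod\pi\Lambda\},
\]
where $(a,g)$ acts as $\vartheta^ag$. The kernel of $\Gamma\to G$ is $W=(\pi\Lambda/\pi^2\Lambda)\times\Z/n\Z$. It is abelian and killed by $n$, and $\#\Gamma=n\cdot\#M\cdot\#G$.

Each pair $(L,P)$ gives a lift $\rho(g)=(c(g),\chi(g),g)$, which determines $L$. By \eqref{eqn:local}, $\fd(\rho)$ is the product of the primes outside $\Sigma$ that ramify in $L$. Moreover $\rho$ is surjective. Indeed, inertia at $\fP_0$ gives the element $(0,1)\in W$, and the $c(\tau)$ generate $\pi\Lambda/\pi^2\Lambda$ by the definition of $\Lambda$.

Let $D$ be the set of all conjugates of the pairs $(\rho(\phi_\fp),\rho(\tau_\fp))$, over all our lifts $\rho$ and all $\fp\mid\fd(\rho)$ outside $S$. As $\rho$ is surjective, each element of $D$ has the form $(\rho(\phi),\rho(\tau))$, with $\phi$ a Frobenius element and $\tau$ an inertia element at some $\fP$ above $\fp$. We count the elements of $D$ for which $a=\chi(\tau)\ne0$, $a'=\chi(\phi)$ and the image $g\in G$ of $\phi$ are given. These are determined by $c(\phi)$ and $c(\tau)$ modulo $\pi^2\Lambda$, so their number is at most $(\#M)^2$. Put $u=\vartheta^{a'}g$.

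Suppose first that $a$ is a unit. Then $g$ fixes $\zeta_n$, and $y_\fP\in\Lambda$. The class $y\in M$ of $y_\fP$ lies in $\cY$, and $g\cdot y=y$. By \eqref{eqn:local}, $y$ determines $c(\tau)$ modulo $\pi^2\Lambda$, and determines $c(\phi)$ up to the image of $1-u$ on $\pi\Lambda/\pi^2\Lambda\cong M$. So the number is at most
\[
\#M\cdot\#\{y\in\cY\;:\;g\cdot y=y\}/\#M^g .
\]

Suppose next that $a$ is not a unit and $g$ is good. We claim that the number is at most $\#M$. Fix one of the lattices $\Lambda$ and one lift of $g$ to $G_K$. Since $u^n=g^n$, the Cayley--Hamilton theorem shows that $1-u$ is injective on $\Lambda$ and that $n^k\Lambda\subseteq(1-u)\Lambda$. By \eqref{eqn:local},
\[
(1-u)c(\tau)=(1-\vartheta^a)c(\phi)\quad\text{in $\Lambda/n^{k+2}\Lambda$}.
\]
Hence any two of the pairs $(c(\phi),c(\tau))$ differ by some $(s,t)\in(\pi\Lambda)^2$ that satisfies $(1-u)t\equiv(1-\vartheta^a)s$ modulo $(1-u)\pi^2\Lambda$. After changing $t$ by an element of $\pi^2\Lambda$, this difference lies in
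\[
Z=\{(s,t)\in(\pi\Lambda)^2\;:\;(1-u)t=(1-\vartheta^a)s\}.
\]
The projection onto $s$ embeds $Z$ in $\pi\Lambda$ with finite index. Therefore $\#(Z/\pi Z)=\#(\Lambda/\pi\Lambda)=\#M$, which proves the claim.

The condition $(\N\fp-1)a=0$ depends only on $g$ and $a$. Summing over $g$, $a$ and $a'$, we find that for large $k$,
\[
\#D/\#\Gamma\le(b-\nu)+\nu\cdot\mu(M,\cY)+\epsilon/2 .
\]
Now apply Proposition~\ref{prop:count} and divide by $\#\cF_n(X)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:reduction}}
If $\Omega_S(P)$ is not a pseudo-point, then the shape of $P$ satisfies $\mu<1$. There are finitely many shapes, so the theorem follows from Proposition~\ref{prop:shape}.\qed

\subsection*{Proof of Theorem~\ref{thm:exponent}}
Let $P$ be $S$-integral. As $A(K)=0$, the set $\psi(M)$ is a $G_K$-stable coset in $A[\ell]$, and $0\notin\psi(\cY)$. By Proposition~\ref{prop:shape}, it is enough to bound $\mu(M,\cY)$.

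(i) If $g\in H$ maps into $\cC_\ell$, then the integrand in \eqref{eqn:mu} vanishes. Also $g-1$ is invertible on $A[\ell]$, so $g$ fixes a point of $\psi(M)$, necessarily $0$. Hence $\cY\ne M$, and the integrand is less than $1$ on the open subgroup of $H$ that acts trivially on $M$ and $A[\ell]$. Thus $1-\mu>\gamma_\ell$ for each of the finitely many shapes that occur.

(ii) Either $\psi(M)=\{0\}$ or $\psi(M)=A[\ell]$. In the first case $\cY=\emptyset$ and $\mu=0$. In the second, $\Lambda+T=\pi^{-1}T$. Nakayama's lemma over $R=\Z_\ell[\zeta_\ell]$ then gives $\Lambda=\pi^{-1}T$, so $\psi$ is a bijection. The integrand in \eqref{eqn:mu} is therefore at most $1-1/\#A[\ell]^g$.\qed

\section{Quadratic twists of a modular fourfold}\label{sec:twists}

We use the following data from the tables of newforms \cite{LMFDB}. The characteristic polynomial of the Hecke operator $T_2$ on $S_2(\Gamma_0(109))$ is $f_1f_2$, where
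\[
f_1=(x-1)(x^3+2x^2-x-1),\qquad f_2=x^4+x^3-5x^2-4x+3.
\]
The newform \texttt{109.2.a.c} has $a_2=\alpha$, $a_5=-\alpha$ and $a_7=\alpha^3-\alpha^2-4\alpha+2$, where $f_2(\alpha)=0$. Let $J=f_1(T_2)J_0(109)$. This is an abelian fourfold over $\Q$ with an action of $\Z[\alpha]$. We write $J^d$ for its twist by $\Q(\sqrt d)$.

As $f_2\equiv(x+1)(x^3+x+1)\pmod2$, we have $J[2]=M'\oplus M$, where $M'$ and $M$ are planes over $\F_2$ and $\F_8$ respectively. From now on $M$ denotes this module, and $G=\Gal(\Q(M)/\Q)$.

\begin{lem}\label{lem:image}
We have $G=\SL_2(\F_8)$. A Frobenius element at $5$ fixes no non-zero point of $J[2]$.
\end{lem}
\begin{proof}
On $M$ and $M'$, Frobenius at $p\nmid218$ has characteristic polynomial $x^2+a_px+1$. For $p=5$ it has order $3$ on $M'$. In $\F_8$ we have $1/a_5=\alpha^2+1$ and $1/a_7=\alpha^2$, with absolute traces $1$ and $0$. So the Frobenius elements at $5$ and $7$ have orders $9$ and $7$ on $M$, and $G$ has index at most $8$ in $\SL_2(\F_8)$. This group is simple and has an element of order $9$, so it acts trivially on any set of at most $8$ elements.
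\end{proof}

In particular $M$ is a simple $\F_2[G]$-module. Let $\cD$ be the set of negative squarefree $d\equiv1\pmod8$ with $(d/109)=1$, and let $\cD(X)$ consist of those with $|d|\le X$. Write $h(d)$ for the class number of $\Q(\sqrt d)$. The next lemma goes back to Mazur \cite{Mazur}; see also Gross \cite{Gross}.

\begin{lem}\label{lem:Heegner}
For all but finitely many $d\in\cD$ with $3\nmid h(d)$, the group $J^d(\Q)$ is infinite.
\end{lem}
\begin{proof}
Let $k=\Q(\sqrt d)$ and $109\OO_k=\fn\overline\fn$. The function $u=\eta(z)^2/\eta(109z)^2$ on $X_0(109)$ is defined over $\Q$ and has divisor $9(0)-9(\infty)$. For a $k$-rational divisor $D$ of degree $0$ that avoids the cusps, put $\beta(D)=\mathrm{ord}_\fn\,u(D)\bmod3$. By Weil reciprocity, $\beta$ defines a homomorphism $J_0(109)(k)\to\Z/3\Z$. As $T_2$ multiplies the divisor of $u$ by $3$, we have $\beta\circ T_2=0$. So $\beta\circ f_1(T_2)=f_1(0)\beta=\beta$.

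Let $D$ be the sum of the $h(d)$ Heegner points $\C/\fa\to\C/\fa\fn^{-1}$. It is a $k$-rational divisor. At such a point $u^{12}$ takes the value $\Delta(\fa)/\Delta(\fa\overline\fn)$, which generates $\overline\fn^{12}$ in the Hilbert class field \cite[Chapter 12, \S2]{Lang}. Hence $\beta(D-\overline D)=-h(d)\ne0$. The point $f_1(T_2)[D-\overline D]\in J(k)$ is negated by conjugation, so lies in $J^d(\Q)$. Its order is infinite or divisible by $3$, and only finitely many twists have a rational point of order $3$.
\end{proof}

Let $\Sel(d)\subset H^1(\Q,M)$ be the $M$-component of the $2$-Selmer group of $J^d$. It is a vector space over $\F_8$. Our aim is the following.

\begin{prop}\label{prop:twists}
There are $\gg X$ values of $d\in\cD(X)$ with $3\nmid h(d)$ and $\Sel(d)\subseteq H^1(G,M)$.
\end{prop}

We first describe the local conditions. Call a prime $p\nmid218$ \textbf{silent} if its Frobenius fixes no non-zero point of $M$, and \textbf{active} otherwise. The active primes correspond to the identity and the $63$ involutions, so they have density $\kappa=8/63$. At a silent prime, $H^1(\Q_p,M)=0$. At an active prime $p\nmid d$, the local condition is $H^1_{\mathrm{ur}}(\Q_p,M)$. At an active prime $p\mid d$, it depends only on the Legendre symbol $\epsilon_p$ of $d/p$ modulo $p$, and it meets $H^1_{\mathrm{ur}}$ trivially. Indeed, it consists of the Kummer classes of the points $t\in M$ defined over $\Q_p$, and the class of $t$ takes the value $t$ on a generator of tame inertia. At $2$, $109$ and $\infty$, the conditions are the same for all $d\in\cD$.

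There is a homomorphism $\lambda:J\to J^\vee$ over $\Q$ that is injective on $M$. To see this, start with a polarization, and replace $\lambda$ by $\lambda\circ(\alpha+1)/2$ for as long as it kills $M$. This terminates, because $\alpha+1$ is invertible on the $M$-component of the Tate module. The map $\lambda$ identifies $M$ with $M^*$, and by local duality all the conditions above are then isotropic.

A \textbf{type} $\be$ is a squarefree product $e$ of active primes, together with a sign $\epsilon_p$ for each $p\mid e$. The local conditions above attach to it a Selmer group $\Sel(\be)$. Each $d\in\cD$ has a type, where $e$ is the product of the active primes dividing $d$, and $\Sel(d)=\Sel(\be)$. For a set $\cE$ of types, put
\[
w(\cE;Y)=\sum_{\be\in\cE,\ e\le Y}\frac1{2^{\omega(e)}e}.
\]
Let $\Sigma_a(Y)$ and $\Sigma_s(Y)$ be the sums of $1/m$ over the squarefree $m\le Y$ composed of active and of silent primes respectively. By the theorems of Chebotarev and Delange \cite{Tenenbaum}, there are $c_a,c_s>0$ with
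\[
\Sigma_a(Y)\sim c_a(\log Y)^\kappa,\qquad\Sigma_s(Y)\sim c_s(\log Y)^{1-\kappa}.
\]
Let $c_0$ be the density of the squarefree positive integers prime to $218$. Then $\#\cD(X)\sim c_0X/8$. Also $c_ac_s\ge c_0$, since $\Sigma_a(Y)\Sigma_s(Y)$ is at least the sum of the reciprocals of these integers up to $Y$.

\begin{lem}\label{lem:sieve}
Fix a sufficiently small $\eta>0$. Let $\cE$ be a set of types, and put $X_\cE=X\,w(\cE;X^\eta)/(\log X)^\kappa$. Consider those $d\in\cD(X)$ whose type lies in $\cE$ and has $e\le X^\eta$.
\begin{enumerate}[(a)]
\item Their number is at least $0.99(1-\kappa)c_sX_\cE/8-o(X)$.
\item At most $50^\kappa c_sX_\cE/16+o(X)$ of them satisfy $3\mid h(d)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Consider $d=-emp$, where $m\le X^{0.999}$ is a squarefree product of silent primes and $p\le X/em$ is a silent prime not dividing $m$. Then $d$ lies in $\cD$ and has type $\be$ precisely when $p$ lies in a certain proportion $2^{-\omega(e)}/8$ of the reduced classes modulo $872e$. We count each triple $(\be,m,p)$ with weight $\log p/\log X$, so that each $d$ receives weight at most $1$. Dropping the condition $p\nmid m$ changes the sum by $o(X)$.

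As $G$ is perfect, $\Q(M)$ is linearly disjoint from every cyclotomic field. Let $\mathrm{Err}(y;q,a)$ be the difference between $(1-\kappa)y/\varphi(q)$ and the sum of $\log p$ over silent $p\le y$ with $p\equiv a\pmod q$. The Bombieri--Vinogradov theorem of Murty and Murty \cite{MM} gives $\theta>0$ such that
\[
\sum_{q\le x^\theta}\max_{y\le x}\max_{(a,q)=1}|\mathrm{Err}(y;q,a)|\ll x(\log x)^{-3}.
\]
For given $m$, and $e$ in a dyadic range $[E,2E]$, apply this with $x=X/Em$. This is permitted when $\eta$ is small. Each modulus contributes $O(E)$ classes, so the error is $O(X/m(\log X)^3)$. Summed over $m$ and $E$, this is $o(X)$. The main term is
\[
\frac{(1-\kappa)X}{8\log X}\,w(\cE;X^\eta)\,\Sigma_s(X^{0.999}),
\]
and (a) follows.

(b) Let $t_d$ be half the number of elements of order $3$ in the class group of $\Q(\sqrt d)$, so that $t_d\ge1$ if $3\mid h(d)$. Fix $\be$, and let $k$ be a squarefree product of active primes not dividing $e$. We use the uniform Davenport--Heilbronn theorem of Taniguchi and Thorne \cite[Theorem 1.4]{TT}. It shows that the sum of $t_d$, over those $d\in\cD(X)$ that are divisible by $ek$ and have the signs of $\be$ at the primes dividing $e$, is
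\[
\frac{c_0X}{16}\cdot2^{-\omega(e)}\prod_{p\mid ek}\frac1{p+1}+O\bigl(X^{5/6}(ek)^2\bigr).
\]
Apply Selberg's sieve to remove the active primes not dividing $e$, with weights supported on $k\le z=X^{1/50}$. The denominator in the sieve is
\[
\sum_{k\le z}\frac1k\;\ge\;\Sigma_a(z)\prod_{p\mid e}\frac p{p+1}.
\]
So the sum of $t_d$ over $d\in\cD(X)$ of type $\be$ is at most
\[
\frac{c_0X}{16\,\Sigma_a(z)}\cdot\frac1{2^{\omega(e)}e}+O\bigl(X^{5/6}e^2z^{6+\epsilon}\bigr).
\]
Since $5/6+6/50<1$, the errors sum to $o(X)$ for small $\eta$. Finally, $c_0/\Sigma_a(z)\le(50^\kappa c_s+o(1))(\log X)^{-\kappa}$.
\end{proof}

Call $\cE$ \textbf{thick} if $w(\cE;Y)\gg(\log Y)^\kappa$ for large $Y$. For $r\ge0$, let $\cE_r$ be the set of types with $\dim_{\F_8}\Sel(\be)\le r$ or $\Sel(\be)\subseteq H^1(G,M)$.

\begin{lem}\label{lem:thick}
The set $\cE_0$ is thick.
\end{lem}
\begin{proof}
Apply Smith's moment bound \cite[Theorem 2.6]{Smith2} to the $M$-component of $J[2^\infty]$. It states that the average over quadratic twists of $\#\Sel(d)$, divided by the largest Tamagawa ratio of a submodule of $M$, is bounded. As $M$ is simple, these ratios are all $1$. Hence $\sum_{d\in\cD(X)}\#\Sel(d)\ll X$. By Lemma~\ref{lem:sieve}(a), the complement of $\cE_r$ has weight $O(8^{-r}(\log Y)^\kappa)$ for $Y$ large in terms of $r$. The set of all types has weight $\Sigma_a(Y)$. So $\cE_r$ is thick for some $r$.

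It remains to show that if $\cE_r$ is thick, with $r\ge1$, then so is $\cE_{r-1}$. We lower the Selmer rank by adding a prime, following Mazur and Rubin \cite{MR}. Let $\be$ belong to $\cE_r$ but not to $\cE_{r-1}$, with $e\le Y$. Choose $s\in\Sel(\be)$ outside $H^1(G,M)$. As $M$ is simple, a cocycle representing $s$ gives a surjection $G_\Q\to M\rtimes G$. The field it cuts out is unramified outside $218e$, so $\mathcal{L}\ll\log Y$. It has no quadratic subfield, because $M\rtimes G$ is perfect, and so it has no zero $\beta$.

Choose an involution $\sigma\in G$ and some $m\in M$ outside $(\sigma-1)M$. By \eqref{eqn:cheb} there is an absolute constant $C>1$ such that the primes $p\in(Y^C,Y^{2C}]$ with Frobenius conjugate to $(m,\sigma)$ satisfy $\sum1/p\gg1$. Such a prime $p$ is active, and the restriction $s_p$ spans the line $H^1_{\mathrm{ur}}(\Q_p,M)\cong M/(\sigma-1)M$ over $\F_8$.

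Let $\be'$ be obtained from $\be$ by adding $p$ with either sign, and let $s'\in\Sel(\be')$. Pair $s'$ with the multiples of $s$. The local pairings away from $p$ vanish by isotropy, so by reciprocity $s'_p$ is orthogonal to $H^1_{\mathrm{ur}}(\Q_p,M)$. Thus $s'_p$ is unramified, and hence zero. It follows that $\Sel(\be')$ is a subspace of $\Sel(\be)$ not containing $s$. So $\be'\in\cE_{r-1}$. As $p>Y$, the type $\be'$ determines $\be$ and $p$. Therefore $w(\cE_{r-1};Y^{2C+1})\gg w(\cE_r;Y)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twists}]
Apply Lemma~\ref{lem:sieve} to $\cE=\cE_0$, for which $X_\cE\gg X$ by Lemma~\ref{lem:thick}. The constant in (a) exceeds that in (b), because
\[
50^{8/63}<1.65<1.72<1.98\cdot\tfrac{55}{63}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

We shall embed the torsors given by $H^1(G,M)$ in an abelian variety with no non-zero rational point. The construction is that of visibility \cite{CM}.

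For infinitely many $d$, the $L$-function of $J^d$ does not vanish at $1$ \cite{FH}, and then $J^d(\Q)$ is finite \cite[Corollary 14.3]{Kato}. There are finitely many torsion points of degree at most $2$ on $J$, so only finitely many twists have rational torsion of odd order greater than $1$. No twist has a rational point of order $2$, by Lemma~\ref{lem:image}. We may therefore fix $J'=J^{d_0}$ with $J'(\Q)=0$.

Let $F\subset\Q(M)$ be the field fixed by $\SL_2(\F_2)\cong S_3$. It has degree $84$. It has a real place, as all involutions in $G$ are conjugate. Let $E/F$ be the elliptic curve $y^2=f(x)$, where $f$ is a cubic with splitting field $\Q(M)$. Then $M\cong E[2]^3$ as $G_F$-modules. By \cite[Corollary 1.10]{MR}, an elliptic curve without rational $2$-torsion, over a number field with a real place, has a quadratic twist with trivial Mordell--Weil group. So we may suppose $E(F)=0$.

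Let $B$ be the Weil restriction of $E$ to $\Q$, so that $B(\Q)=0$. A projection $M\to E[2]$ induces a non-zero map of $G_\Q$-modules $\iota:M\to B[2]$, which is injective as $M$ is simple. By Shapiro's lemma, the map $H^1(G,M)\to H^1(\Q,B[2])$ factors through $H^1(S_3,E[2])=0$. Define
\[
A=(J'\times B)/\{(m,\iota m)\;:\;m\in M\}.
\]
This has dimension $88$ and contains both $J'$ and $B$. The quotient $A/B\cong J'/M$ has rank $0$ and no rational torsion of odd order. It has no rational point of order $2$, by Lemma~\ref{lem:image}. Hence $A(\Q)=0$.

Let $c\in H^1(G,M)$ be non-zero. Its image in $H^1(\Q,J')$ is non-zero, because $J'(\Q)=0$. Its image in $H^1(\Q,A)$ is zero, because the map factors through $H^1(\Q,B[2])$. The corresponding torsor under $J'$ is therefore the fibre $Y_c$ of $A\to A/J'$ over a non-zero rational point $t_c$. Let $S$ consist of the primes of bad reduction for $A$, and the primes at which one of the finitely many $t_c$ reduces to $0$. Then $Y_c(L)\subseteq(A-0)(\OO_{L,S})$ for every number field $L$.

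By Proposition~\ref{prop:twists} and Lemma~\ref{lem:Heegner}, there are $\gg X$ values of $d\in\cD(X)$ such that $J^d(\Q)$ is infinite and $\Sel(d)\subseteq H^1(G,M)$. For such $d$, the $\Z[\alpha]$-module $J^d(\Q)$ has positive rank, so the $M$-component of $J^d(\Q)/2J^d(\Q)$ is non-zero. Hence some non-zero $c\in H^1(G,M)$ becomes trivial in $H^1(\Q,J^d)$. Over $L=\Q(\sqrt{dd_0})$ the twists $J^d$ and $J'$ are isomorphic, compatibly with their $2$-torsion. So $Y_c(L)$ is non-empty, and it is infinite because $J'(L)$ is. These fields $L$ are distinct and have conductor at most $4|d_0|X$. As there are $O(X)$ quadratic fields with conductor in this range, the theorem follows.\qed

\end{document}
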